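\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem
for conical diffusion in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Birindelli, Du and Galise: if $L$ is a
symmetric stable operator of order $2s$ which diffuses along a cone, and
$1\leq p\leq\frac{N+s}{N-s}$, then the inequality
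$$-Lu\geq u^p\quad\text{in $\R^N_+$}$$
has no nontrivial nonnegative solution. The test function is a truncation of $(x_N)_+^s$ plus a
distant bump, and one argument covers the whole range of $p$. The cone plays no role: the proof
applies to every finite spectral measure which is not concentrated on the equator.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a Liouville theorem in the half-space
$\R^N_+:=\{x\in\R^N:\,x_N>0\}$, $N\geq1$, for the symmetric stable operators
\begin{equation}\label{L}
Lu(x)=\int_{\Sp}\int_0^{+\infty}\frac{u(x+r\theta)+u(x-r\theta)-2u(x)}{r^{1+2s}}\,dr\,d\mu(\theta).
\end{equation}
Here $0<s<1$, and the spectral measure $\mu$ is a finite nonnegative Borel measure on the unit
sphere. We consider classical solutions of
\begin{equation}\label{P}
\left\lbrace
\begin{aligned}
-Lu&\geq u^{p},&&x\in\R_{+}^{N},\\
u&\geq0,&&x\in\R^N.
\end{aligned}
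\right.
\end{equation}

For the Laplacian, Berestycki, Capuzzo Dolcetta and Nirenberg \cite{BCDN} ruled out positive
supersolutions when $1<p\leq\frac{N+1}{N-1}$, by means of rescaled test functions; see \cite{MP}
for a general account of this method. For nonlocal operators with kernels comparable to that of
$(-\Delta)^s$, fundamental solutions are available. They were used by Felmer and Quaas \cite{FQ}
in the whole space, and by Nornberg, dos Prazeres and Quaas \cite{NdPQ} in cones. For
$(-\Delta)^s$ in $\R^N_+$ the resulting threshold is $\frac{N+s}{N-s}$.

Birindelli, Du and Galise \cite[Theorem 1.1]{BDG} proved that nonexistence for
$1\leq p\leq\frac{N+s}{N-s}$ persists under \emph{conical diffusion}, that is, when
\begin{equation}\label{cone}
d\mu=a(\theta)\,d\theta,\qquad 0\leq a\leq D\ \text{ in }\Sp,\qquad
a\geq d>0\ \text{ in a spherical cap},
\end{equation}
with $a$ even. They also showed that the range is sharp for $(-\Delta)^s$
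\cite[Theorem 4.1]{BDG}. Their work is reviewed in \cite{G}. Du and Yang \cite[Theorem 1.6]{DY}
adapted the proof to $\sum_i(-\partial_{ii})^s$, under a more restrictive condition on $u$ at
infinity. More recently, Kim and Lee \cite{KL1,KL2} dispensed with any lower bound on the kernel
for the problem in the whole space.

\smallskip

Our only assumption on $\mu$ is that some diffusion takes place across the boundary:
\begin{equation}\label{H}
\mu\left(\{\theta\in\Sp:\,\theta_N\neq0\}\right)>0.
\end{equation}
This follows from \eqref{cone}, because the equator has zero surface measure. As in \cite{BDG},
let
$$
\mathcal L_s=\left\{u\in L^1_{loc}(\R^N):\ \limsup_{|x|\to+\infty}\frac{|u(x)|}{|x|^{\beta}}<+\infty
\ \text{ for some }\beta\in[0,2s)\right\}.
$$
Functions are taken to be Borel measurable, which is no restriction under \eqref{cone}. If
$u\geq0$ is of class $C^2$ near $x$, then $Lu(x)$ is well defined in $(-\infty,+\infty]$, and the
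inequality in \eqref{P} makes it finite.

\begin{thm}\label{main}
Let $s\in(0,1)$ and let $L$ be given by \eqref{L}, with $\mu$ satisfying \eqref{H}. If
$1\leq p\leq\frac{N+s}{N-s}$ and $u\in C^2(\R^N_+)\cap\mathcal L_s$ solves \eqref{P}, then
$u=0$ everywhere in $\R^N_+$ and almost everywhere in $\R^N$.
\end{thm}

In the case \eqref{cone} this is \cite[Theorem 1.1]{BDG}. There too the conclusion $u\equiv0$
holds almost everywhere outside $\R^N_+$, since the values of $u$ on a null subset of
$\{x_N\leq0\}$ do not affect the problem.

Like \cite{BCDN,BDG}, we use a rescaled test function which behaves as the positive harmonic
function of the half-space, here $(x_N)_+^s$. Cutting this function off produces a bounded error
up to the boundary, where the weight $x_N^s$ vanishes. In \cite{BDG} the error is absorbed by a
second power $(x_N)_+^\alpha$, $\alpha>s$. This requires a product rule, a cutoff fitted to the
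cone, a compactness argument in four cases, and an integration by parts formula for nonsmooth
functions. We avoid all of these by means of three observations.
\begin{enumerate}
\item The function $(x_N)_+^s$ is subharmonic for every truncation of $L$ to long jumps, by a
one-line identity. For truncated operators, integration by parts is just Fubini's theorem.
\item A large bump placed far inside $\R^N_+$ absorbs the cutoff error, and leaves an error only
on its own support.
\item This support is away from the boundary and from the origin. H\"older's inequality then
gives a recursion which treats $p=1$, the subcritical exponents and the critical one together.
\end{enumerate}

Several of the devices are borrowed. The harmonicity of $(x_N)_+^s$ is well known, see
\cite{BV,RS2}. Adding a distant bump is the way Ros-Oton and Serra build a subsolution for the
Hopf lemma in \cite[Lemma 3.2]{RS1}, and our cutoff rests on Kato's inequality for the positive
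part. The recursion is of hole-filling type, and an iteration over scales starting from a
polynomial bound appears in \cite{KL1} for the whole space. The contribution of this note is to
combine these devices with observation (1). No result from the cited papers is used in the proof.

\medskip

Section \ref{s2} collects the properties of the truncated operators. In Section \ref{s3} we
construct the test function and prove Theorem \ref{main}.

\section{Preliminary}\label{s2}

We write $B_R$ for the open ball of radius $R$ centered at the origin, $B_R^+=B_R\cap\R^N_+$,
$e_N=(0,\ldots,0,1)$, and $\one_E$ for the indicator function of $E$. The letters $c,C$ denote
positive constants which may change from line to line. For $0<\eps<1$ let
$$
L_\eps g(x)=\int_{\Sp}\int_\eps^{+\infty}
\frac{g(x+r\theta)+g(x-r\theta)-2g(x)}{r^{1+2s}}\,dr\,d\mu(\theta).
$$
We shall use four standard facts.
\begin{itemize}
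\item[(a)] If $g_1\geq g_2$ in $\R^N$ and $g_1(x)=g_2(x)$, then
$L_\eps g_1(x)\geq L_\eps g_2(x)$. In particular, $L_\eps g\geq0$ at every zero of a nonnegative
function $g$.

\item[(b)] If $g\in C^2(\R^N)$ and $|g(x)|\leq C(1+|x|)^s$, then $L_\eps g$ is bounded on bounded
sets, uniformly in $\eps$. Indeed, on such sets the numerator is at most $C\min\{r^2,r^s\}$ in
absolute value.

\item[(c)] If $u\in C^2(\R^N_+)$ and $Lu$ is finite in $\R^N_+$, then
$Lu-L_\eps u=O(\eps^{2-2s})$ as $\eps\to0$, uniformly on compact subsets of $\R^N_+$, by Taylor's
formula.

\item[(d)] If $u\in\mathcal L_s$ and $\phi$ is continuous with compact support, then
$$
\int_{\R^N}\phi\,L_\eps u\,dx=\int_{\R^N}u\,L_\eps\phi\,dx .
$$
Indeed, $\int\phi(x)u(x\pm r\theta)\,dx=\int u(x)\phi(x\mp r\theta)\,dx$. Fubini's theorem applies
because $\int|\phi(x)u(x+y)|\,dx\leq C(1+|y|)^\beta$ for all $y\in\R^N$, with $\beta<2s$.
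\end{itemize}

The next lemma is the only computation in the proof.

\begin{lem}\label{sub}
Let $w(x)=(x_N)_+^s$. Then $L_\eps w\geq0$ in $\R^N_+$ for every $\eps\in(0,1)$.
\end{lem}

\begin{proof}
For every $T>0$ we have
\begin{equation}\label{id}
\int_0^T\left[(\sigma+1)^s+(\sigma-1)_+^s-2\sigma^s\right]\sigma^{s-1}\,d\sigma
=\int_T^{T+1}\left[T^s-(\sigma-1)_+^s\right]\sigma^{s-1}\,d\sigma\geq0 .
\end{equation}
Indeed, both integrals tend to $0$ as $T\to0^+$, and the derivative of the second one is
$$
-\left[T^s-(T-1)_+^s\right]T^{s-1}+T^{s-1}\left[(T+1)^s-T^s\right],
$$
which is also the derivative of the first. The sign is clear, as $\sigma-1\leq T$ in the second
integral.

Now fix $x\in\R^N_+$ and $\theta\in\Sp$. If $\theta_N=0$, the inner integral in $L_\eps w(x)$
vanishes. Otherwise, the substitution $r=\frac{x_N}{|\theta_N|\sigma}$ turns it into
$|\theta_N|^{2s}x_N^{-s}$ times the left-hand side of \eqref{id}, with
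$T=\frac{x_N}{|\theta_N|\eps}$. Hence it is nonnegative for every $\theta$.
\end{proof}

\section{Nonexistence in the half space \texorpdfstring{$\R^N_+$}{}}\label{s3}

We begin with the test function.

\begin{lem}\label{test}
There exist a compact set $K\subset\{x_N>2\}$, a constant $C>0$, and a continuous function
$\phi\geq0$ with compact support in $\{x_N\geq0\}$, such that $\phi=w$ in $B_1$ and
\begin{equation}\label{testineq}
L_\eps\phi\geq\one_{B_2}-C\one_K\quad\text{in $\R^N$, for every $\eps\in(0,1)$.}
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1: the cutoff.} Take a smooth function $h\geq0$ with $h=0$ in $B_1$ and
$h(x)=|x|^s$ outside $B_2$, and set
$$
v=(w-h)_+ .
$$
Then $v=w$ in $B_1$ and $\{v>0\}\subset B_2^+$. Where $v=0$, we have $L_\eps v\geq0$ by (a).
Where $v>0$, the function $w-h$ touches $v$ from below, so (a) and Lemma \ref{sub} give
$L_\eps v\geq L_\eps w-L_\eps h\geq-L_\eps h$. By (b), there is $M>0$, independent of $\eps$, such
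that
\begin{equation}\label{v}
L_\eps v\geq-M\one_{B_2}\quad\text{in }\R^N.
\end{equation}

\noindent
\textbf{Step 2: the bump.} By \eqref{H}, the set $E=\{\theta\in\Sp:\,|\theta_N|\geq5/\rho\}$ has
$\mu(E)>0$ for some $\rho\geq5$. Take a smooth function $\zeta\geq0$ with compact support
$K\subset\{x_N>2\}$, equal to $1$ on $\{x_N\geq3,\ |x|\leq\rho+3\}$. If $x\in B_2$, $\theta\in E$
and $\rho\leq r\leq\rho+1$, then $\zeta=1$ at one of the points $x\pm r\theta$. Since $\zeta=0$ in
$B_2$, it follows that
$$
L_\eps\zeta\geq m:=\mu(E)\int_\rho^{\rho+1}\frac{dr}{r^{1+2s}}>0\quad\text{in }B_2 .
$$
Moreover, $L_\eps\zeta\geq0$ outside $K$ by (a), and $L_\eps\zeta\geq-C$ in $K$ by (b). Thus
\begin{equation}\label{z}
L_\eps\zeta\geq m\one_{B_2}-C\one_K\quad\text{in }\R^N.
\end{equation}
By \eqref{v} and \eqref{z}, the function $\phi=v+\frac{M+1}{m}\,\zeta$ has the required
properties.
\end{proof}

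Testing against $\phi$ gives a linear estimate.

\begin{pro}\label{lin}
Let $u\in C^2(\R^N_+)\cap\mathcal L_s$ satisfy $u\geq0$ in $\R^N$ and $f:=-Lu\geq0$ in $\R^N_+$.
With $K$ and $C$ as in Lemma \ref{test}, and $RK=\{Rx:\,x\in K\}$, we have
\begin{equation}\label{key}
R^s\int_{B_R^+}x_N^s\,f\,dx+\int_{B_R}u\,dx\leq C\int_{RK}u\,dx\qquad\forall R>0.
\end{equation}
\end{pro}

\begin{proof}
Replacing $u(x)$ by $u(Rx)$, and hence $f(x)$ by $R^{2s}f(Rx)$, we may assume $R=1$. For
$0<t<1$, the function $\phi_t=\phi(\cdot-te_N)$ has compact support in $\R^N_+$, and
$B_1\subset B_2+te_N$. Since $u\geq0$, (d) and \eqref{testineq} yield
$$
-\int_{\R^N}\phi_t\,L_\eps u\,dx=-\int_{\R^N}u\,L_\eps\phi_t\,dx
\leq C\int_{K+te_N}u\,dx-\int_{B_1}u\,dx .
$$
As $\eps\to0$, the left-hand side tends to $\int_{\R^N_+}\phi_t f\,dx$ by (c). We then let
$t\to0$, using Fatou's lemma on the left and the continuity of $u$ near $K$ on the right. Since
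$\phi f\geq0$ and $\phi=x_N^s$ in $B_1^+$, we obtain \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $A>1$ with $K\subset B_A$, and set
$$
I(R)=\int_{B_R^+}x_N^s\,u^p\,dx,\qquad\gamma=N+s-p(N-s)\geq0 .
$$
From now on, constants may depend on $u$ but not on $R$. By \eqref{key} and $u\in\mathcal L_s$,
\begin{equation}\label{growth}
I(R)\leq CR^{-s}\int_{RK}u\,dx\leq CR^{N+s}\qquad\forall R\geq1 .
\end{equation}
The set $RK$ lies in $B_{AR}^+\setminus B_R$, and $x_N\geq R$ on it. Hence the first inequality in
\eqref{growth} and H\"older's inequality give
\begin{equation}\label{rec}
I(R)^p\leq CR^{-sp+N(p-1)}\int_{RK}u^p\,dx\leq CR^{-\gamma}\left[I(AR)-I(R)\right].
\end{equation}

Suppose that $I(R_0)>0$ for some $R_0\geq1$, and let $I_j=I(A^jR_0)$. By \eqref{rec},
$$
I_{j+1}\geq I_j+cA^{j\gamma}I_j^p\qquad\forall j\geq0 .
$$
In particular $I_{j+1}\geq I_j+cI_0^p$, so $I_j\to+\infty$. Since either $p>1$ or $\gamma=2s>0$,
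it follows that
$$
\frac{I_{j+1}}{I_j}\geq cA^{j\gamma}I_j^{p-1}\to+\infty .
$$
This contradicts the bound $I_j\leq CA^{j(N+s)}$ given by \eqref{growth}.

Therefore $I\equiv0$, and $u=0$ in $\R^N_+$ by continuity. The right-hand side of \eqref{key} now
vanishes for every $R$, so $u=0$ almost everywhere in $\R^N$.
\end{proof}

\begin{rem}
Assumption \eqref{H} cannot be removed from Theorem \ref{main}. If it fails, then
$u=\one_{\{x_N<0\}}$ solves \eqref{P}.
\end{rem}

\begin{rem}
Theorem \ref{main} also holds for $0<p<1$. For large $R$ we have $u\leq CR^{\beta(1-p)}u^p$ on
$RK$, so the first inequality in \eqref{growth} gives $I(R)\leq CR^{\beta(1-p)-2s}I(AR)$. The
exponent is negative. Thus $I(AR)/I(R)\to+\infty$ unless $I\equiv0$, and we conclude as above.
\end{rem}

\end{document}
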